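\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Channel input adaptation\\ without loss in the error exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider fixed-length block codes with noiseless feedback over a discrete memoryless channel known to neither terminal.
The input distribution which attains the Gallager exponent depends on the channel, and the encoder has to learn it from the same atypical noise that causes the errors.
We show that for binary-input channels this costs nothing.
For each rate $R$ and each $E>0$, one sequence of deterministic codes attains the exponent $E$ on every binary-input channel whose random coding exponent at $R$, optimized over the input, is at least $E$.
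As a result, the reliability function of an arbitrary compound binary-input channel with feedback equals that of its worst member, above the critical rate of that member.
A fixed-slope version of the scheme satisfies the Gallager bound with the optimal input on all binary-input channels at once, and also follows a channel which changes at unknown times.
For larger input alphabets we determine the compound reliability function on an interval of rates ending at capacity, under conditions met by almost every finite family of channels.
Two examples show that the target $E$ has to be prescribed, and that the conditions for larger alphabets cannot be dropped.
\end{abstract}

\section{Introduction}

Suppose a message of rate $R$ has to be sent in a fixed number of uses of a discrete memoryless channel $P(y\,|\,x)$ with noiseless feedback.
If the channel is known and the rate is above critical, the best error exponent is the random coding exponent $E_r(R,P)$ \cite{Gallager}, \cite{Nakiboglu}.
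The decoder can do without knowing $P$, by maximizing the empirical mutual information \cite{CK}.
The encoder, however, needs an input distribution matched to the channel.
If all it knows is that $P$ belongs to a family $\cP$, then a fixed distribution in general loses both rate and reliability, and the input has to be adapted using the feedback.

For the rate this problem is settled.
The feedback capacity of the family is $\inf_{P\in\cP}C(P)$, as if the channel were known \cite{Wolfowitz}, \cite{SP}, because a short training sequence identifies the channel well enough.
For the error exponent that argument fails.
A training sequence of sublinear length misleads the encoder with a probability which is not exponentially small, and one of linear length takes away rate.
Learning from the data symbols meets another difficulty.
Errors occur when the noise imitates a different channel, and so, on exactly the event that matters, the encoder adapts to the wrong channel.

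We show that the loss can nevertheless be avoided.
For every closed family of binary-input channels, the optimal exponent of the worst-case error probability is
\begin{equation}\label{eqMain}
E(R,\cP)\;=\;\min_{P\in\cP}\,E_r(R,P),
\end{equation}
whenever $R$ is between the critical rate and the capacity of a minimizing channel.
The codes depend on the family only through the number on the right-hand side.
For example, let $\cP$ consist of a Z-channel and the same channel with its inputs exchanged.
At rates close to their common capacity no code without feedback is reliable on both, while with feedback both get their full exponent.

The question comes from the work of Tridenski and Zamir \cite{TZ18}, see also \cite{TZ14}.
They adapt an i.i.d.\ codebook by natural type selection, with one bit of feedback per block, so as to keep the error exponent positive on an unknown channel.
Their iteration has a fixed-rate and a fixed-slope form, and they ask whether the latter also leads to an adaptation scheme.
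Our scheme has both forms and gives the optimal value of the exponent.
It is not a version of their iteration, and it uses full output feedback.
Lomnitz and Feder \cite{LF} choose the input distribution by sequential prediction and attain the capacity of the time-averaged channel. We take from them the view of adaptation as a repeated game.
Shrader and Permuter \cite{SP} obtain an achievable exponent for fixed-length codes over compound channels with feedback, and leave the reliability function open.
Optimal exponents over unknown channels have been studied mostly for variable-length codes \cite{TT}, \cite{MT}. There the exponent of the known channel is attainable for some families, but not even for all pairs of binary symmetric channels \cite{TT}.
The recent work \cite{Zong} on fixed-length feedback reliability concerns a known channel.

Our encoder does not estimate $P$.
When the noise looks like a channel $W$, the right input turns out to be the one which makes the R\'enyi divergence of order $1+\rho$, from a row of $W$ to the output distribution, the same for both input letters.
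The main step is an inequality showing that this one distribution serves every true channel $P$ that could have produced $W$.
The inequality requires both input probabilities to be at least $\rho/(1+\rho)$.
This holds automatically for $0<\rho\le 1$, which is the whole range of the random coding bound.
Blackwell's approachability argument \cite{Blackwell} then replaces advance knowledge of $W$ with feedback.

Section~\ref{secCodes} describes the codes.
In Section~\ref{secExp} their error exponent is reduced to a single-letter condition, and in Section~\ref{secInput} this condition is verified for binary inputs.
Section~\ref{secAdapt} contains the resulting coding theorems.
Larger alphabets are treated in Section~\ref{secLarger}, and the limits of adaptation in Section~\ref{secLimits}.
Section~\ref{secConc} concludes.
Two proofs are given in the Appendix.

\section{Fixed input replaced with an adaptive input}\label{secCodes}

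The alphabets $\cX$ and $\cY$ are finite, and logarithms are natural.
We write $Q\circ W$ for the joint distribution $Q(x)W(y\,|\,x)$ and $I(Q\circ W)$ for its mutual information.
A feedback code of length $n$ and rate $R>0$ has $\lceil e^{nR}\rceil$ equiprobable messages.
Each input symbol is a deterministic function of the message and the preceding outputs.
The average error probability on the channel $P$ is denoted by $\eps_n(P)$.
For a closed family $\cP$ we put
\[
E(R,\cP)\;\triangleq\;\lim_{n\to\infty}\,-\frac1n\log\,\min_{\text{codes}}\,\max_{P\in\cP}\,\eps_n(P).
\]
Whenever we give its value, the existence of the limit is part of the claim.

As usual,
\begin{align*}
E_0(\rho,Q,P)&\triangleq-\log\sum_y\Big[\sum_xQ(x)P^{\frac1{1+\rho}}(y\,|\,x)\Big]^{1+\rho},
& E_0(\rho,P)&\triangleq\max_QE_0(\rho,Q,P),\\
E_r(R,P)&\triangleq\max_{0\le\rho\le1}\{E_0(\rho,P)-\rho R\},
& E_{sp}(R,P)&\triangleq\sup_{\rho\ge0}\{E_0(\rho,P)-\rho R\}.
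\end{align*}
The critical rate $R_{cr}(P)$ is the least rate above which $E_r$ and $E_{sp}$ coincide.
We use two known converses for feedback codes.
The first is the sphere-packing bound of Augustin and Nakibo\u{g}lu \cite[Thm.~1]{Nakiboglu}, which gives for every sequence of codes
\begin{equation}\label{eqSP}
\limsup_{n\to\infty}\,-\frac1n\log\eps_n(P)\;\le\;E_{sp}(R,P)\;=\;E_r(R,P),\qquad R_{cr}(P)<R<C(P).
\end{equation}
The second is the strong converse: $\eps_n(P)\to1$ if $R>C(P)$ \cite{CK82}.

Our codes consist of $K$ blocks of length $\ell=\lfloor n/K\rfloor$. The remaining symbols are ignored.
An {\em adaptation rule} determines the input type $Q_k$ of block $k$ from the joint input-output types of the preceding blocks.
A {\em history} is a sequence of joint types $\tau=(Q_k\circ W_k)_{k=1}^K$ consistent with the rule.
The codebook contains a word ${\bf x}(m,k,Q)$ of type $Q$ for each message $m$, block $k$ and type $Q$.
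In block $k$ the encoder sends ${\bf x}(m,k,Q_k)$.

The decoder does not know which types were used.
But given the received sequence ${\bf y}$, it can run the encoder of each message $m$ and obtain a history $\tau(m,{\bf y})$.
It chooses the message whose history has the largest metric
\[
I(\tau)\;\triangleq\;\frac1K\sum_{k=1}^KI(Q_k\circ W_k).
\]
A tie is counted as an error.

\section{Error exponent}\label{secExp}

In this section the input alphabet is arbitrary.
First we bound the exponent of a given rule by a minimum over its histories.
Then we give a condition under which a good rule exists.

\subsection{Implicit expression}

\begin{lemma}[Exponent of a rule]\label{lemTypes}
For every adaptation rule there is a codebook such that, for all channels $P_1,\dots,P_K$ acting in the respective blocks, the error probability is at most
\begin{equation}\label{eqImplicit}
\exp\bigg\{-K\ell\,\min_\tau\bigg[\frac1K\sum_{k=1}^KD(Q_k\circ W_k\,\|\,Q_k\circ P_k)+\big|I(\tau)-R\big|^+\bigg]+O(\log n)\bigg\}.
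\end{equation}
The constant in $O(\log n)$ depends only on $K$, $R$ and the alphabets.
If the channel changes inside block $k$, the bound holds with the $k$th divergence replaced by $-\log|\cY|$.
\end{lemma}
The proof, by the method of types, is in the Appendix.

\subsection{Single-letter condition}

Since $|t|^+\ge\rho t$ for $0\le\rho\le1$, the bound (\ref{eqImplicit}) is controlled by the average over the blocks of
\[
G_\rho(Q,W,P)\;\triangleq\;D(Q\circ W\,\|\,Q\circ P)+\rho\,I(Q\circ W).
\]
Let us assign to each $P\in\cP$ a slope $\rho_P\in[0,1]$ and a level $\psi_P\ge0$, and consider the condition
\begin{equation}\label{eqCond}
\forall\,W\quad\exists\,Q\quad\forall\,P\in\cP:\qquad G_{\rho_P}(Q,W,P)\;\ge\;\psi_P.
\end{equation}
Here $W$ ranges over all channels from $\cX$ to $\cY$.
The condition describes an encoder which knows the empirical channel in advance, but not the true one.
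The next lemma shows that feedback is as good as this advance knowledge, even if $W_k$ varies from block to block in response to $Q_k$.

\begin{lemma}[Existence of a rule]\label{lemRule}
Suppose (\ref{eqCond}) holds. For every $\delta>0$ there is $K$ such that for all sufficiently large $\ell$ some rule satisfies, for all its histories and all $P\in\cP$,
\[
\frac1K\sum_{k=1}^KG_{\rho_P}(Q_k,W_k,P)\;\ge\;\psi_P-\delta.
\]
\end{lemma}
The proof is in the Appendix. It is Blackwell's argument \cite{Blackwell}, preceded by a truncation which allows for infinite families and zero transition probabilities.

\begin{thm}[Sufficient condition]\label{thmGeneral}
If (\ref{eqCond}) holds, then for every $R$ there are feedback codes with
\[
\eps_n(P)\;\le\;\exp\big\{-n\big[\psi_P-\rho_PR-o(1)\big]\big\},\qquad\forall\,P\in\cP,
\]
where $o(1)$ does not depend on $P$.
\end{thm}
\begin{IEEEproof}
Apply Lemma~\ref{lemTypes} to the rule of Lemma~\ref{lemRule}, use $|t|^+\ge\rho_Pt$, and let $\delta$ decrease to zero sufficiently slowly with $n$.
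\end{IEEEproof}

\section{Choice of the input distribution}\label{secInput}

Now let $\cX=\{0,1\}$. We verify (\ref{eqCond}) at the optimal levels.
For $0<\rho\le1$ we abbreviate
\[
p\triangleq1+\rho,\qquad\beta\triangleq\frac{\rho}{1+\rho},\qquad f(z)\triangleq z^p-1-p(z-1),\quad z\ge0.
\]
The function $f$ is convex and non-negative, and $f(1)=0$.
With $T$ denoting the output marginal of $Q\circ W$, define
\begin{equation}\label{eqM}
M_x(\rho,Q,W)\;\triangleq\;\sum_yT(y)\Big[\frac{W(y\,|\,x)}{T(y)}\Big]^{p}\;=\;1+\sum_yT(y)\,f\Big(\frac{W(y\,|\,x)}{T(y)}\Big),
\end{equation}
for $Q(x)>0$, with the sums taken over the support of $T$.
Then $\frac1\rho\log M_x$ is the R\'enyi divergence of order $1+\rho$ between $W(\cdot\,|\,x)$ and $T$. It is non-decreasing in $\rho$.

\subsection{An inequality for one input letter}

We begin with two scalar inequalities. The second is a perturbation of the inequality between the arithmetic and geometric means, and the first supplies its derivative.

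\begin{lemma}[Comparison]\label{lemCompare}
Let $\beta\le a<1$, $s>0$ and $\theta\le a$. Put
\[
u_\theta\triangleq1-\theta+\theta s^p,\qquad v_\theta\triangleq s+\frac\theta a(s^p-s).
\]
If $u_\theta>0$ and $v_\theta\ge0$, then $\;\theta\,\big[f(s)-u_\theta f(v_\theta/u_\theta)\big]\ge0$.
\end{lemma}
\begin{IEEEproof}
The admissible values of $\theta$ form an interval containing $[0,a]$.
On this interval $u_\theta f(v_\theta/u_\theta)$ is convex in $\theta$, as the perspective of $f$ along a line, and it equals $f(s)$ at $\theta=0$.
If its value at $\theta=a$ is at most $f(s)$, then by convexity it is at most $f(s)$ on $[0,a]$ and at least $f(s)$ for $\theta<0$.
So with $z=s^p$ it suffices to prove
\[
u\,f(z/u)\;\le\;f(z^{1/p}),\qquad u=1-a+az.
\]
The left-hand side is convex and non-negative in $u$, and vanishes at $u=z$.
Increasing $a$ moves $u$ towards $z$, so we may take $a=\beta$.
Both sides then vanish at $z=1$, together with their first derivatives in $z$.
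Since $u=1-\beta+\beta z\ge z^\beta$ and $\beta(2+\rho)=\beta+\rho$, the second derivatives satisfy
\[
\frac{d^2}{dz^2}\,u f(z/u)\;=\;\beta z^{\rho-1}u^{-2-\rho}\;\le\;\beta z^{-1-\beta}\;=\;\frac{d^2}{dz^2}\,f(z^{1/p})
\]
for all $z>0$. This proves the inequality.
\end{IEEEproof}

\begin{lemma}[Perturbed inequality of the means]\label{lemMeans}
Let $\beta\le a<1$, $\theta<a$, $\phi\in[0,1]$ and $A,B\ge0$. Then
\begin{equation}\label{eqMeans}
N_\theta(A,B)\triangleq\frac{\big[(a-\theta)A+(1-a)B\big]^p}{(1-\theta)^\rho}+\theta A^p
\;\ge\;e^{\theta f(\phi/a)}\bigg[\Big(\frac{aA}{\phi}\Big)^{\phi}\Big(\frac{(1-a)B}{1-\phi}\Big)^{1-\phi}\bigg]^p,
\end{equation}
where a factor with exponent zero equals $1$.
\end{lemma}
\begin{IEEEproof}
By continuity and homogeneity we may assume $0<\phi<1$, $A=1$ and $B>0$.
With $a'=(a-\theta)/(1-\theta)\in(0,1)$ we have
\[
N_\theta(1,0)\;=\;1-(1-\theta)\big(1-(a')^p\big)\;>\;1-p(1-\theta)(1-a')\;=\;1-p(1-a)\;\ge\;0.
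\]
Hence $L(\theta,B)\triangleq\log N_\theta(1,B)-p(1-\phi)\log B$ is smooth, and tends to $+\infty$ as $B\to0$ or $B\to\infty$, locally uniformly in $\theta$.
Therefore $\Lambda(\theta)\triangleq\min_BL(\theta,B)$ is locally Lipschitz.
At each point of differentiability, $\Lambda'(\theta)$ equals $\partial L/\partial\theta$ at a minimizing $B$.

For such $B$ put $s=(1-\theta)/[a-\theta+(1-a)B]$.
In the notation of Lemma~\ref{lemCompare},
\[
N_\theta=s^{-p}u_\theta,\qquad
\frac{\partial N_\theta}{\partial\theta}=s^{-p}f(s),\qquad
\frac{\partial N_\theta}{\partial B}=p(1-a)s^{-\rho}.
\]
In particular $u_\theta>0$ and $\Lambda'(\theta)=f(s)/u_\theta$.
The equation $\partial L/\partial B=0$ reads
\[
(1-\phi)u_\theta\;=\;(1-a)Bs\;=\;1-\theta-(a-\theta)s,
\]
which is the same as $\phi/a=v_\theta/u_\theta$.
Lemma~\ref{lemCompare} now gives $\theta\,[\Lambda'(\theta)-f(\phi/a)]\ge0$.
Integrating from $0$ in either direction we obtain
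\[
\Lambda(\theta)\;\ge\;\Lambda(0)+\theta f(\phi/a).
\]
Thus (\ref{eqMeans}) follows from its case $\theta=0$, which is the inequality of the means with weights $\phi$ and $1-\phi$.
\end{IEEEproof}

The next lemma compares the distribution $Q$ in use with a different distribution $Q'$, suited to the true channel.
Apart from a lower bound on $Q(x)$, it asks only that two signs agree.

\begin{lemma}[One letter]\label{lemOne}
Let $Q$ and $Q'$ be positive distributions on $\{0,1\}$, and let $\psi\le E_0(\rho,Q',P)$.
If some letter $x$ satisfies
\[
Q(x)\ge\beta\qquad\text{and}\qquad\big[Q(x)-Q'(x)\big]\,\big[M_x(\rho,Q,W)-e^\psi\big]\ge0,
\]
then $G_\rho(Q,W,P)\ge\psi$.
\end{lemma}
\begin{IEEEproof}
We may assume that $x=0$ and that $G_\rho$ is finite. Put
\[
a=Q(0),\quad\theta=\frac{Q(0)-Q'(0)}{Q'(1)},\quad A_y=P^{1/p}(y\,|\,0),\quad B_y=P^{1/p}(y\,|\,1).
\]
Then $a-\theta=(1-\theta)Q'(0)>0$ and $1-a=(1-\theta)Q'(1)$, so that
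\[
\sum_yN_\theta(A_y,B_y)\;=\;(1-\theta)e^{-E_0(\rho,Q',P)}+\theta\;\le\;(1-\theta)e^{-\psi}+\theta.
\]
All the terms of the sum are non-negative by (\ref{eqMeans}).
Keep those with $T(y)>0$, apply Jensen's inequality, and then (\ref{eqMeans}) with $\phi=aW(y\,|\,0)/T(y)$:
\begin{align*}
\log\big[(1-\theta)e^{-\psi}+\theta\big]
&\ge\sum_yT(y)\log\frac{N_\theta(A_y,B_y)}{T(y)}\\
&\ge\theta(M_0-1)+\sum_{x,y}Q(x)W(y\,|\,x)\log\frac{P(y\,|\,x)\,T^{\rho}(y)}{W^{1+\rho}(y\,|\,x)}\\
&=\theta(M_0-1)-G_\rho(Q,W,P).
\end{align*}
By assumption $\theta M_0\ge\theta e^\psi$. With $t=\theta(e^\psi-1)$ we conclude that $G_\rho\ge\psi+t-\log(1+t)\ge\psi$.
\end{IEEEproof}

\subsection{The equalizing distribution}

\begin{lemma}[Equalizer]\label{lemEq}
Let $0<\rho\le1$.
\begin{enumerate}
\item If $W$ has distinct rows, there is a unique positive distribution $Q=Q_\rho(W)$ with $M_0(\rho,Q,W)=M_1(\rho,Q,W)$. It is continuous in $\rho$, and
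\begin{equation}\label{eqRange}
\min_xQ(x)\;\ge\;p^{-1/\rho}\;\ge\;\max\{\beta,\,1/e\}.
\end{equation}
\item If $P$ has distinct rows, every maximizer of $E_0(\rho,\cdot\,,P)$ also satisfies (\ref{eqRange}).
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
As a function of $a=Q(0)\in(0,1]$, the quantity $M_0$ is continuous, convex, and at least $1$, with equality only at $a=1$.
It is therefore strictly decreasing.
Likewise $M_1$ increases strictly from the value $1$ at $a=0$.
So $M_0-M_1$ has exactly one zero, and by strict monotonicity this zero is continuous in $\rho$.

Let $w(y)=[W(y\,|\,0)-W(y\,|\,1)]/T(y)$, so that $w(y)\le1/a$. By (\ref{eqM}),
\[
M_0-M_1=\sum_yT(y)\,w^2(y)\Big[(1-a)^2h\big((1-a)w(y)\big)-a^2h\big(-aw(y)\big)\Big],
\]
where
\[
h(t)\triangleq\frac{f(1+t)}{t^2}=p\rho\int_0^1(1-r)(1+rt)^{\rho-1}\,dr
\]
is non-increasing, because $\rho\le1$.
The bracket is then non-increasing in $w$, and is at least its value at $w=1/a$, namely $a^2[f(1/a)-f(0)]=a(a^{-\rho}-p)$.
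If $a<p^{-1/\rho}$ this is positive and $M_0>M_1$.
Together with the symmetric statement this proves the first inequality in (\ref{eqRange}).
The second follows from $\log p\le\rho$ and $(1-\frac1\rho)\log p\ge\rho-1\ge\log\rho$.

For the second part, a maximizer $Q'$ is positive, since $E_0$ vanishes only at the two point masses.
Put $g(y)=\sum_xQ'(x)P^{1/p}(y\,|\,x)$.
Stationarity in $Q'$ says that the rows of
\begin{equation}\label{eqTilt}
W'(y\,|\,x)\;\triangleq\;e^{E_0(\rho,P)}P^{1/p}(y\,|\,x)\,g^\rho(y)
\end{equation}
sum to one. These rows are distinct, the output marginal of $Q'\circ W'$ is $e^{E_0(\rho,P)}g^p$, and substitution gives
\begin{equation}\label{eqTiltM}
M_x(\rho,Q',W')=e^{E_0(\rho,P)}\qquad\text{for each }x.
\end{equation}
Thus $Q'=Q_\rho(W')$, and the first part applies.
\end{IEEEproof}

If the rows of $W$ are equal, then $M_0=M_1=1$ for every $Q$, and we take $Q_\rho(W)$ uniform.
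As $\rho\to0$, (\ref{eqRange}) becomes the bound $1/e$ of Majani and Rumsey \cite{MR} on a capacity-achieving distribution.

\begin{lemma}[Two cases]\label{lemTwo}
Let $Q$ be positive and $\psi\le E_0(\rho,P)$. Then $G_\rho(Q,W,P)\ge\psi$ in each of the following cases:
\begin{enumerate}
\item $M_x(\rho,Q,W)\ge e^\psi$ for both letters;
\item $M_x(\rho,Q,W)\le e^\psi$ and $Q(x)\ge\beta$ for both letters.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $P$ has equal rows then $\psi\le0$ and there is nothing to prove.
Otherwise let $Q'$ maximize $E_0(\rho,\cdot\,,P)$ and use Lemma~\ref{lemOne}.
In the first case take a letter with $Q(x)\ge Q'(x)$. It has $Q(x)\ge\beta$ by Lemma~\ref{lemEq}.
In the second case take a letter with $Q(x)\le Q'(x)$.
\end{IEEEproof}

\subsection{Fixed slope and fixed rate}

For the equalizer one of the two cases always occurs, whatever the level. This gives

\begin{lemma}[Fixed slope]\label{lemSlope}
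For $0<\rho\le1$ and all binary-input channels $W$ and $P$,
\[
G_\rho\big(Q_\rho(W),W,P\big)\;\ge\;E_0(\rho,P).
\]
\end{lemma}

At a fixed rate different channels need different slopes. One distribution still serves all of them.

\begin{lemma}[Fixed rate]\label{lemRate}
Let $R,E>0$. For every binary-input $W$ there is $Q$ such that for all $0<\rho\le1$ and all $P$,
\[
E_0(\rho,P)\ge\rho R+E\quad\Longrightarrow\quad G_\rho(Q,W,P)\ge\rho R+E.
\]
\end{lemma}
\begin{IEEEproof}
The function $\mu(\sigma)=\log M_x(\sigma,Q_\sigma(W),W)$ does not depend on $x$ and is continuous on $(0,1]$.
By (\ref{eqRange}) the ratios $W/T$ are at most $e$, so $\mu(\sigma)\le\sigma$, which is less than $\sigma R+E$ for small $\sigma$.
Let $\sigma$ be a solution of $\mu(\sigma)=\sigma R+E$ in $(0,1]$.
If there is none, let $\sigma=1$, in which case $\mu(1)<R+E$.
Take $Q=Q_\sigma(W)$.

If $\rho\le\sigma$, monotonicity of the R\'enyi divergence gives for both letters
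\[
\tfrac1\rho\log M_x(\rho,Q,W)\;\le\;\mu(\sigma)/\sigma\;\le\;R+E/\sigma\;\le\;R+E/\rho.
\]
Also $Q(x)\ge\frac{\sigma}{1+\sigma}\ge\beta$ by (\ref{eqRange}). This is the second case of Lemma~\ref{lemTwo} with $\psi=\rho R+E$.
If $\rho>\sigma$, then $\sigma<1$ is a solution of the equation, the displayed inequalities hold in reverse, and we are in the first case.
\end{IEEEproof}

\section{Channel input adaptation}\label{secAdapt}

We can now state the coding theorems. In this section $\cX=\{0,1\}$ and $\cY$ is any finite alphabet.

\subsection{Prescribed exponent}

\begin{thm}[Adaptation without loss]\label{thmMain}
For every $R>0$ and $E>0$ there is a sequence of feedback codes of rate $R$, depending only on $R$, $E$ and $\cY$, such that
\[
\eps_n(P)\;\le\;e^{-n[E-o(1)]}
\]
uniformly over all binary-input channels $P$ with $E_r(R,P)\ge E$.
\end{thm}
\begin{IEEEproof}
For each such $P$ choose $\rho_P\in(0,1]$ with $E_0(\rho_P,P)\ge\rho_PR+E\triangleq\psi_P$.
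Lemma~\ref{lemRate} gives (\ref{eqCond}), and Theorem~\ref{thmGeneral} gives the codes.
\end{IEEEproof}

\begin{cor}[Compound reliability function]\label{corCompound}
Let $\cP$ be any closed family of binary-input channels, and let $P^*$ minimize $E_r(R,P)$ over $\cP$.
At every rate the exponent $E_r(R,P^*)$ is achievable uniformly over $\cP$.
If $R_{cr}(P^*)<R<C(P^*)$, it is optimal:
\[
E(R,\cP)\;=\;\min_{P\in\cP}\;\max_{0\le\rho\le1}\;\max_Q\;\big\{E_0(\rho,Q,P)-\rho R\big\}.
\]
\end{cor}
\begin{IEEEproof}
If $E_r(R,P^*)>0$, use it as $E$ in Theorem~\ref{thmMain}. The converse is (\ref{eqSP}) for $P^*$.
\end{IEEEproof}

Closedness is no restriction, since $\eps_n(P)$ is continuous in $P$.
Note the order of the operations: both the slope and the input distribution are chosen after the channel.

\subsection{Prescribed slope}

\begin{thm}[Universal Gallager bound]\label{thmSlope}
For every $R>0$ and $0<\rho\le1$ there is a sequence of feedback codes such that, uniformly over all binary-input channels,
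\[
\eps_n(P)\;\le\;\exp\Big\{-n\Big[\max_QE_0(\rho,Q,P)-\rho R-o(1)\Big]\Big\}.
\]
\end{thm}
\begin{IEEEproof}
Lemma~\ref{lemSlope} is (\ref{eqCond}) with $\rho_P=\rho$ and $\psi_P=E_0(\rho,P)$.
\end{IEEEproof}

The same holds for a channel which changes rarely, as in \cite{TZ18}.

\begin{cor}[Changing channel]
Fix also an integer $J$. There are feedback codes whose error probability is at most
\[
\exp\Big\{-\sum_{t=1}^n\big[E_0(\rho,P^{(t)})-\rho R\big]+o(n)\Big\}
\]
uniformly over all sequences $P^{(1)},\dots,P^{(n)}$ of binary-input channels with at most $J$ changes.
\end{cor}
\begin{IEEEproof}
Divide the time into $L$ segments of $K$ blocks each, restart the rule of Theorem~\ref{thmSlope} in every segment, and apply Lemma~\ref{lemTypes} to all $LK$ blocks.
In a segment with a constant channel $P$ the average of $G_\rho$ is at least $E_0(\rho,P)-\delta$.
There are at most $J$ other segments, and in these we lose at most $\log(2|\cY|)$ per symbol.
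Let $L\to\infty$ and $\delta\to0$ sufficiently slowly.
\end{IEEEproof}

\section{Larger input alphabets}\label{secLarger}

For an arbitrary finite $\cX$ the equalizing distribution still works at small slopes.
Let $\cP$ be closed, with $C^*\triangleq\min_{P\in\cP}C(P)>0$.
Call $\cP$ {\em regular} if every $P_0\in\cP$ with $C(P_0)=C^*$ has these properties:
\begin{itemize}
\item[(a)] $P_0$ has positive entries and a unique capacity-achieving input $Q_0$, whose support and output distribution we denote by $S$ and $T_0$;
\item[(b)] $D\big(P_0(\cdot\,|\,x)\,\|\,T_0\big)<C^*$ for $x\notin S$;
\item[(c)] no other member of $\cP$ agrees with $P_0$ in all the rows $x\in S$.
\end{itemize}

Lebesgue-almost every family of a given finite size is regular.
Indeed, $C(P)$ is convex, hence differentiable almost everywhere.
At a positive channel where it is differentiable, its gradient equals that of $I(Q\circ P)$ for every optimal $Q$.
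Row $x$ of this gradient is $Q(x)\log[P(\cdot\,|\,x)/T]$ up to a constant, and the optimal output distribution $T$ is unique. This determines $Q$ and gives (a).
Given $S$ and its rows, equality in (b) confines another row to a level set of a strictly convex function, which is a null set.
Property (c) fails only if two members share a row.

\begin{thm}[Regular families]\label{thmRegular}
If $\cP$ is regular, then there is $R_0<C^*$ such that (\ref{eqMain}) holds for all $R_0<R<C^*$.
\end{thm}
\begin{IEEEproof}
Put $E=\min_{P\in\cP}E_r(R,P)>0$. All limits below are for $R\nearrow C^*$, so that $E\to0$.
By compactness we can fix $\gamma>0$ such that all the channels in $\cU=\{P\in\cP:C(P)\le C^*+\gamma\}$ are positive.
The ratio $E_0(\rho,Q,P)/\rho$ increases to $I(Q\circ P)$ as $\rho\searrow0$, uniformly in $(Q,P)$ by Dini's theorem.
For a positive channel with $I(Q\circ P)>0$ it is strictly monotone \cite[Thm.~5.6.3]{Gallager}. Hence
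\begin{equation}\label{eqGap}
\min_{P\in\cU}\big\{C(P)-E_0(\rho,P)/\rho\big\}>0\qquad\text{for each }\rho>0.
\end{equation}
A minimizer of $E_r(R,\cdot)$ has capacity $C^*+o(1)$.
By (\ref{eqGap}) with $\rho=1$ its critical rate stays a fixed distance below its capacity, and so (\ref{eqSP}) gives the converse.
For achievability we verify (\ref{eqCond}) with $\psi_P=\rho_PR+E$.

{\em The slopes.}
For $P\notin\cU$ take $\rho_P=\sqrt E$.
For $P\in\cU$ let $(\rho_P,Q_P)$ maximize
\[
\big[E_0(\rho,Q,P)-E\big]/\rho
\]
over $0<\rho\le1$ and $Q$.
The maximum is at least $R$, so $E_0(\rho_P,P)\ge\psi_P$.
The choice $\rho=\sqrt E$ shows that it is also at least $C(P)-o(1)$.
By (\ref{eqGap}), $\rho_P\to0$ uniformly.

For $P\in\cU$ let $W_P$ be the channel (\ref{eqTilt}) built from $\rho_P$ and $Q_P$, with rows indexed by the support of $Q_P$. Define
\[
c_x(\rho,Q,W)\triangleq\frac1\rho\log M_x(\rho,Q,W),\qquad
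b(\rho,Q,W)\triangleq\frac1\rho\Big[\sum_xQ(x)c_x-I(Q\circ W)\Big].
\]
For positive $W$ both extend analytically to $\rho=0$.
There $c_x=D(W(\cdot\,|\,x)\,\|\,T)$, and $2b$ is the average conditional variance of $\log(W/T)$ given the input.
Direct differentiation gives $\partial E_0/\partial\rho=I(Q_P\circ W_P)$ at $(\rho_P,Q_P)$.
Stationarity in $Q$, as in (\ref{eqTiltM}), and stationarity in $\rho$ therefore say that $(\rho_P,Q_P,W_P)$ solves
\begin{equation}\label{eqSystem}
c_x(\rho,Q,W)\ \text{ is constant on the support of }Q,\qquad\rho\sqrt{b(\rho,Q,W)}=\sqrt E.
\end{equation}
Since $b$ is bounded here, $\rho_P\ge\kappa\sqrt E$ on all of $\cP$ for some constant $\kappa>0$.

{\em The input distribution.}
Suppose that (\ref{eqCond}) fails for a sequence of rates $R_i\nearrow C^*$ and channels $W_i$, with the corresponding exponents $E_i$.
We may assume $W_i\to W_\infty$.
If $W_\infty\notin\cP$, the uniform $Q$ keeps the divergence in $G$ bounded away from zero on $\cP$, while $\psi_P\to0$ uniformly.
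If $W_\infty\in\cP$ and $C(W_\infty)>C^*$, a capacity-achieving input $Q$ of $W_\infty$ keeps $I(Q\circ W_i)-R_i$ bounded away from zero, and then $\rho_P[I(Q\circ W_i)-R_i]\ge E_i$ for large $i$.
Both cases are contradictory. So $W_\infty=P_0$ is a member of capacity $C^*$.

Consider (\ref{eqSystem}) as equations in $(\rho,Q)$, with $Q$ supported on $S$. The parameters are $\sqrt E$ and the rows of $W$ in $S$.
At $\sqrt E=0$, $W=P_0$ they have the solution $(0,Q_0)$, where the Jacobian is block triangular.
One diagonal block is $\sqrt b$, which is positive because $P_0$ is positive and $C^*>0$.
The other is the Hessian of $I(Q\circ P_0)$ on the simplex over $S$.
It is non-singular, since a linear dependence among the rows in $S$ would contradict the uniqueness of $Q_0$.
By the implicit function theorem there is a locally unique solution, whose component $Q(W,E)$ is Lipschitz in $W$, uniformly in small $E$.

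Take $Q_i=Q(W_i,E_i)$, which tends to $Q_0$.
Some $P_i\in\cP$ violates the inequality in (\ref{eqCond}) for this choice.
Then $D(Q_i\circ W_i\,\|\,Q_i\circ P_i)\to0$, and $P_i\to P_0$ by (c).
So $P_i\in\cU$ for large $i$.
Since $I(Q_{P_i}\circ P_i)\ge R_i$, property (a) gives $Q_{P_i}\to Q_0$, and the rows of $W_{P_i}$ tend to those of $P_0$.
On the support of $Q_{P_i}$ we have $c_x=E_0(\rho_{P_i},P_i)/\rho_{P_i}\to C^*$, so by (b) this support is eventually $S$.
By local uniqueness $Q_{P_i}=Q(W_{P_i},E_i)$.

Let $T_i$ and $T_i'$ be the output marginals of $Q_i\circ W_i$ and $Q_{P_i}\circ W_{P_i}$, and let $\rho=\rho_{P_i}$.
Solving (\ref{eqTilt}) for $P_i$ and substituting, we obtain the identity
\[
G_\rho(Q_i,W_i,P_i)-E_0(\rho,P_i)\;=\;(1+\rho)D(Q_i\circ W_i\,\|\,Q_i\circ W_{P_i})-\rho D(T_i\,\|\,T_i').
\]
Let $\Delta_i$ be the distance between $W_i$ and $W_{P_i}$ on the rows in $S$.
By Pinsker's inequality the first term is at least a positive constant times $\Delta_i^2$.
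By the Lipschitz property and the positivity of $T_0$, the second is $O(\rho\Delta_i^2)$.
As $\rho\to0$, for large $i$ we get $G_\rho\ge E_0(\rho,P_i)\ge\psi_{P_i}$, contrary to the choice of $P_i$.
\end{IEEEproof}

\section{Limits of adaptation}\label{secLimits}

Both examples below use a change of measure, as in Haroutunian's bound \cite{Haroutunian}.
Suppose the error probability tends to one when the channel at time $t$ is $W^{(t)}$, and let $\bar Q_t$ be the distribution of the $t$th input in that case.
The chain rule and the data processing inequality for the error event give
\begin{equation}\label{eqChange}
-\log\eps_n(P)\;\le\;(1+o(1))\Big[\log2+\sum_{t=1}^nD(\bar Q_t\circ W^{(t)}\,\|\,\bar Q_t\circ P)\Big].
\end{equation}

\subsection{The exponent has to be prescribed}

One might hope for a single sequence of codes attaining $E_r(R,P)$ for all $P$. This is impossible.
An obstruction of the same kind is known in fixed-budget bandit identification \cite{Degenne}.

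\begin{prop}[No simultaneous optimality]\label{propSim}
There are a rate $R$ and a Z-channel $P$ with the following property.
If feedback codes of rate $R$ have vanishing error probability on every Z-channel of capacity greater than $R$, then $\limsup_n-\frac1n\log\eps_n(P)<E_r(R,P)$.
\end{prop}
\begin{IEEEproof}
Let $Z_u(1\,|\,0)=0$ and $Z_u(1\,|\,1)=u$.
With $a=Q(1)$ we have $I(Q\circ Z_u)=ua\log(1/a)+O(u^2)$.
For small $s>0$ take $W=Z_{es}$, $R=C(W)$ and $P=Z_{6s}$.
Then $R=s+O(s^2)$, and the unique capacity-achieving input $Q^*$ of $W$ has $Q^*(1)\to1/e$ as $s\to0$. Consequently
\[
D(Q^*\circ W\,\|\,Q^*\circ P)=\Big(\frac6e-\log6\Big)s+o(s),\qquad
E_r(R,P)\ge E_0(1,P)-R=\frac s2+O(s^2).
\]
Since $6/e-\log6<0.42$, we can fix $s$ so that the divergence is less than $E_r(R,P)$.

The codes are reliable on $W_\gamma=Z_{es+\gamma}$ for small $\gamma>0$.
By Fano's inequality and concavity, their time-averaged input distribution $\bar Q$ on that channel has $I(\bar Q\circ W_\gamma)\ge R-o(1)$.
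So $\bar Q\to Q^*$ as $n\to\infty$ and then $\gamma\to0$.
Now replace $W_\gamma$ by the useless channel $Z_0$ in the last $\delta n$ uses, where $(1-\delta)C(W_\gamma)<R$ and $\delta\to0$ with $\gamma$.
By the strong converse the error probability tends to one.
The earlier inputs are unaffected, so (\ref{eqChange}) bounds the exponent on $P$ by $D(\bar Q\circ W_\gamma\,\|\,\bar Q\circ P)+O(\delta)$.
Let $\gamma\to0$.
\end{IEEEproof}

\subsection{Three input letters}

\begin{prop}[Loss without regularity]\label{propTernary}
There is a closed family with $|\cX|=3$ and $|\cY|=2$, satisfying (a) and (b), for which the exponent $\min_{P\in\cP}E_r(R,P)$ is not achievable at any rate $R<C^*$ sufficiently close to $C^*$.
\end{prop}
\begin{IEEEproof}
Describe a channel by its three probabilities $P(1\,|\,x)$.
The family consists of
\[
P_0=(0.1,\;0.9,\;0.5)\qquad\text{and}\qquad P_s=(s,\;1-s,\;0.01),\quad0.1\le s\le0.2.
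\]
Here $C(P_0)<0.37$, while the uniform input on the last two letters shows that $C(P_s)>0.39$.
The third row of $P_0$ is a mixture of the first two, so $P_0$ has the exponents of a binary symmetric channel, and satisfies (a) and (b).
For $R$ close to $C(P_0)$ the minimum of $E_r$ is thus $E=E_r(R,P_0)=d(s_R\,\|\,0.1)$.
Here $d$ is the binary divergence, and $s_R\in(0.1,0.2)$ is the crossover probability which gives capacity $R$.

Take $W=(s,\,1-s,\,0.5)$ with $s_R<s\le0.2$, so that $C(W)<R$.
Let $\pi$ be the expected fraction of uses of the third letter on $W$, and let $\Delta=d(0.5\,\|\,0.01)$.
By (\ref{eqChange}) the exponent is at most $(1-\pi)\,d(s\,\|\,0.1)$ on $P_0$, and at most $\pi\Delta$ on $P_s$.
Maximizing the smaller of the two over $\pi$ and letting $s\searrow s_R$, we get the bound $E\Delta/(E+\Delta)<E$.
\end{IEEEproof}

\section{Conclusion}\label{secConc}

We have shown that the equality between the feedback capacity of a compound channel and the capacity of its worst member extends to the error exponent.
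For binary inputs this holds for every family, throughout the range above the critical rate.
The encoder needs to know only the rate and the required exponent, and by Proposition~\ref{propSim} the second of these is necessary.
If a slope is prescribed instead, the Gallager function with the optimal input is attained on every binary-input channel.

With more letters there is a new source of loss.
The encoder may have to spend time on a letter which is useless on one member of the family, in order to protect another member (Proposition~\ref{propTernary}).
For regular families this does not occur near capacity.
We have not determined the reliability function of the other families, nor that of regular families at lower rates.
Below the critical rate our results are achievability bounds only.

The codes use exhaustive decoding and full output feedback, from which the encoder needs only the joint type of each block.
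It remains open whether the same exponents can be reached with one bit of feedback per block, as in natural type selection.

\section*{Appendix}

{\em Proof of Lemma~\ref{lemTypes}:}
Draw all the words ${\bf x}(m,k,Q)$ independently and uniformly from their type classes.
There are at most $H_n=(\ell+1)^{K|\cX||\cY|}$ histories.
Let $N(\tau)$ be the number of pairs $(m,{\bf y})$ such that $\tau(m,{\bf y})=\tau$ and ${\bf y}$ is not decoded as $m$, divided by the number of messages.

Fix the words of $m$.
The history $\tau$ specifies which of them are sent, so at most $\exp\{\ell\sum_kH(W_k\,|\,Q_k)\}$ sequences ${\bf y}$ have $\tau(m,{\bf y})=\tau$.
Fix one of them and a message $m'\ne m$.
The event $\tau(m',{\bf y})=\tau'$ requires $K$ specified independent words to have specified joint types with the blocks of ${\bf y}$.
Its probability is at most $(\ell+1)^{K|\cX|}e^{-K\ell I(\tau')}$.
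The union bound over $m'$ and over $\tau'$ with $I(\tau')\ge I(\tau)$, truncated at one, gives
\[
\mathbb{E}\,N(\tau)\;\le\;H_n^2\,e^{KR}\exp\Big\{\ell\sum_kH(W_k\,|\,Q_k)-K\ell\,\big|I(\tau)-R\big|^+\Big\}.
\]
By Markov's inequality, for some codebook every $N(\tau)$ is at most $2H_n$ times this bound.
The choice of this codebook does not involve the channel.

For a pair with history $\tau$, the probability of ${\bf y}$ given $m$ is
\[
\prod_k\exp\big\{-\ell\big[H(W_k\,|\,Q_k)+D(Q_k\circ W_k\,\|\,Q_k\circ P_k)\big]\big\}.
\]
Multiplying by $N(\tau)$ and summing over $\tau$ we obtain (\ref{eqImplicit}).
If the channel changes inside block $k$, bound the $k$th factor by one and $H(W_k\,|\,Q_k)$ by $\log|\cY|$. $\square$

\bigskip

{\em Proof of Lemma~\ref{lemRule}:}
We prove the claim with $4\delta$ in place of $\delta$.
Taking $W=P$ in (\ref{eqCond}) shows that $\psi_P\le\log|\cX|$.
For a truncation level $\Gamma$ define
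\[
F_P(Q,W)\triangleq\rho_PI(Q\circ W)-H(W\,|\,Q)+\sum_{x,y}Q(x)W(y\,|\,x)\min\{-\log P(y\,|\,x),\,\Gamma\}-\psi_P.
\]
This function is continuous, concave in $Q$, convex in $W$, and at most $G_{\rho_P}(Q,W,P)-\psi_P$.
We first show that for sufficiently large $\Gamma$
\begin{equation}\label{eqTrunc}
\forall\,W\quad\exists\,Q\quad\forall\,P\in\cP:\qquad F_P(Q,W)\ge-\delta.
\end{equation}
Let $0<\eta<1/|\cY|$.
Obtain $W^\circ$ from $W$ by setting the entries below $\eta$ to zero and normalizing the rows.
Let $Q^\circ$ be given by (\ref{eqCond}) for $W^\circ$, and put $Q(x)=(1-\eta)Q^\circ(x)+\eta/|\cX|$.

If $-\log P(y\,|\,x)>\Gamma$ at some positive entry of $W^\circ$, then the sum in $F_P$ is at least $\eta^2\Gamma/|\cX|$.
So $F_P\ge0$, provided that $\eta^2\Gamma/|\cX|\ge\log(|\cX||\cY|)$.
Otherwise nothing is truncated on the support of $W^\circ$.
Since $Q\circ W\ge(1-\eta)(1-\eta|\cY|)\,Q^\circ\circ W^\circ$ entrywise, the sum is then at least
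\[
(1-\eta)(1-\eta|\cY|)\big[\psi_P+H(W^\circ\,|\,Q^\circ)-\rho_PI(Q^\circ\circ W^\circ)\big].
\]
The bracket is bounded, and $H$ and $I$ are uniformly continuous.
Choosing first $\eta$ small and then $\Gamma$ large we obtain (\ref{eqTrunc}).

The functions $F_P$ form a bounded subset of a finite-dimensional space.
So we can select finitely many of them, $F_1,\dots,F_r$, such that each $F_P$ is uniformly within $\delta$ of a selected one.
For any non-negative vector $\lambda\in\mathbb{R}^r$, (\ref{eqTrunc}) and the minimax theorem give a distribution $Q$ with $\sum_j\lambda_j[F_j(Q,W)+\delta]\ge0$ for all $W$.
For large $\ell$, independently of $\lambda$, it can be rounded to a type $Q^\lambda$ with
\begin{equation}\label{eqMinimax}
\sum_j\lambda_j\big[F_j(Q^\lambda,W)+2\delta\big]\ge0,\qquad\forall\,W.
\end{equation}

Let $\xi_k$ be the vector with entries $F_j(Q_k,W_k)+2\delta$.
Let $\lambda^{(k)}$ be the entrywise negative part of $\xi_1+\dots+\xi_k$, with $\lambda^{(0)}=0$.
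The rule is $Q_k=Q^{\lambda^{(k-1)}}$. It depends only on the earlier joint types.
By (\ref{eqMinimax}),
\[
\|\lambda^{(k)}\|^2\;\le\;\|\lambda^{(k-1)}-\xi_k\|^2\;\le\;\|\lambda^{(k-1)}\|^2+\|\xi_k\|^2.
\]
The norms $\|\xi_k\|$ are bounded independently of $K$ and $\ell$.
Hence $\|\lambda^{(K)}\|=O(\sqrt K)$, which is at most $K\delta$ for large $K$.
Then along every history the average of each $F_j$ is at least $-3\delta$, and the average of each $F_P$ is at least $-4\delta$. $\square$

\end{document}
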